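\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Automorphisms of the Lubin--Tate Space at Infinite Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lubin--Tate and Drinfeld towers of a local field $F$ have a common limit, a perfectoid space on which $GL_n(F)$ and the unit group of a division algebra act. We prove that every automorphism of a connected component of this space comes from these two groups, for all $n\geq 2$ and in every characteristic. We also prove that the tilt of the space determines $n$, $F$ and, up to Frobenius, the untilt.
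\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Faltings (\cite{Fal}, \cite{FGL}), the Lubin--Tate tower and the Drinfeld tower become isomorphic at infinite level. Their common limit is a perfectoid space (\cite{Wei}, \cite{SW1}). Its cohomology realizes the local Langlands and Jacquet--Langlands correspondences, through the actions of a general linear group, a division algebra and a Weil group. In this paper we show that the space has no further symmetries.

Let $F$ be a non-Archimedean local field of residue characteristic $p$, let $C$ be a complete algebraically closed extension of $F$, and let $n\geq 2$. Let $D$ be the central division algebra over $F$ of invariant $1/n$. We denote by $\M=\M_{F,n,C}$ a connected component of the Lubin--Tate space of height $n$ at infinite level over $C$. The group
$$G=\{(g,d)\in GL_n(F)\times D^\times : \det g=\Nrd d\}/F^\times,$$
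where $F^\times$ is embedded diagonally, acts on $\M$. Our main result is:

\begin{theorem}\label{main}
The group of automorphisms of the perfectoid space $\M$ over $C$ is $G$.
\end{theorem}

Thus the space $\M$ alone determines the group that acts on it, and the isomorphism between components of the two towers is unique up to $G$, even if it is not required to be equivariant. As far as we know, the automorphism group had not been determined in any case, including $n=2$, $F=\Q_p$.

The closest earlier result concerns the bottom of the Drinfeld tower. Berkovich \cite{Ber} proved that the Drinfeld space $\Omega$ has automorphism group $PGL_n(F)$. Alon \cite{Alo} filled a gap in that proof and treated products, and R\'emy, Thuillier and Werner \cite{RTW} proved the analogue over a finite field. At infinite level, Kedlaya \cite{Ked} found the automorphisms of a perfect power series ring in one variable, which is the ring that occurs in height one. The geometry of $\M$ has mostly been studied through special affinoids, as in \cite{Wei} and \cite{IT}.

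There are two difficulties in passing from $\Omega$ to $\M$. First, an automorphism of the limit of a tower need not come from any finite level. For example, Heuer \cite{Heu} showed that perfectoid covers of abelian varieties have many additional isomorphisms. Second, the proofs in \cite{Ber} and \cite{Alo} use the fact that bounded functions on $\Omega$ are constant, whereas bounded functions embed $\M$ in a perfectoid polydisc.

Let us outline the proof. The Hodge--Tate period map $\pi:\M\to\Omega$ is a torsor under the compact group $\Delta=\ker(\Nrd)$, and the main task is to show that $\Delta$ is normal in $\Aut_C(\M)$. We use Berkovich's embedding of the Bruhat--Tits building $\B$ in $\Omega$ as the set of points at which functions attain their maxima. We prove that $\M$ has just one point over each vertex of $\B$. The reason is that the fiber is a Shilov boundary for both towers, hence a common quotient of $SL_n(\OO_F)$ and $\Delta$, and these groups have no nontrivial common quotient. It follows that the projection $\M\to\B$ is determined by the absolute values of invertible functions. Hence every conjugate of $\Delta$ in $\Aut_C(\M)$ acts trivially on $\B$. We then need to know that a map $\M\to\Omega$ with the same projection to $\B$ as $\pi$ is equal to $\pi$. This is our substitute for the statement on bounded functions. It holds because the distance between the two maps would be a bounded, strictly subharmonic function on the vertices of $\B$.

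So every automorphism descends to $\M/\Delta$. In characteristic zero this quotient is $\Omega$, and we conclude by the theorem of Berkovich and Alon. In characteristic $p$ it is the completed perfection of $\Omega$, whose automorphisms we determine in section \ref{sec:perf}.

The argument also compares different fields. Let $\M'=\M_{F',n',C'}$ be a second such space, with the same residue characteristic.

\begin{theorem}\label{tilt}
Let $\phi:\M^\flat\to\M'^\flat$ be an isomorphism of the tilts, lying over an isomorphism of topological fields $C'^\flat\to C^\flat$. Then $n=n'$. After composition with an integer power of the absolute Frobenius, $\phi$ is the tilt of an isomorphism $\M\to\M'$ lying over an isomorphism $C'\to C$ which carries $F'$ onto $F$.
\end{theorem}

In particular, the tilt of a Lubin--Tate space of mixed characteristic is never a Lubin--Tate space of equal characteristic. By contrast, before a base field is chosen, the tilted coordinate ring of the tower is $\overline{\FF}_p[[X_1^{1/p^\infty},\dots,X_n^{1/p^\infty}]]$ for every $F$ (\cite{Wei}, \S1.1).

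\section{The Drinfeld space and its building}

Let $\varpi$ be a uniformizer of $F$, and $\FF_q$ the residue field. We put $N=(q^n-1)/(q-1)$. Unless we say otherwise, a \emph{point} of an analytic or perfectoid space is a point of rank one, that is, a Berkovich point. The supremum norm is denoted by $\|\cdot\|$.

Let $V$ be the dual of $F^n$. The Drinfeld space $\Omega$ is the complement in $\PP^{n-1}_C$ of the hyperplanes $a=0$, for $a\in V\setminus\{0\}$. The building $\B$ is the space of ultrametric norms on $V$ up to scaling. Its vertices are the classes $[L]$ of the norms $\nu_L$ attached to lattices $L\subset V$. We let $o$ be the vertex fixed by $K:=SL_n(\OO_F)$. There are continuous $PGL_n(F)$-equivariant maps
$$\tau:\Omega\to\B,\qquad j:\B\to\Omega,\qquad \tau j=\mathrm{id}.$$
The map $\tau$ sends $y$ to the norm $a\mapsto|a(y)|$. If $a_1,\dots,a_n$ is an orthogonal basis for $\nu$, then $j(\nu)$ is the Gauss norm on $C[a_1,\dots,a_n]$ with radii $\nu(a_i)$.

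For a closed simplex $\sigma$ of $\B$, put $\Omega_\sigma=\tau^{-1}(\sigma)$. Let $R$ be the ring of rational functions on $\PP^{n-1}_C$ with poles only along $F$-rational hyperplanes. The following facts are standard consequences of the description of the semistable model of $\Omega$; see \cite{Ber} and \cite{RZ}, Chapter 3.

\begin{prop}\label{omega}
\begin{enumerate}
\item $\Omega$ is connected, and the $\Omega_\sigma$ form an admissible affinoid covering. The ring $R$ is dense in $\OO(\Omega_\sigma)$. The Shilov boundary of $\Omega_\sigma$ consists of the points $j(v)$, where $v$ is a vertex of $\sigma$.
\item For a vertex $v=[L]$, the reduction of $\Omega_v$ is the complement, in projective space over the residue field of $C$, of the $N$ hyperplanes defined by the lines of $L/\varpi L$. Only $j(v)$ reduces to the generic point.
\item Let $\sigma$ be a chamber in the apartment of a basis $a_1,\dots,a_n$, and put $t_i=a_i/a_n$ for $i<n$. The $\log|t_i|$ are affine coordinates on $\sigma$. The fiber of $\tau$ over an interior point of $\sigma$ is a product of circles $|t_i|=r_i$.
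\end{enumerate}
\end{prop}

We also need the following results of Berkovich and Alon.

\begin{prop}\label{BA}
\begin{enumerate}
\item \textup{(\cite{Ber}, Lemma 3.)} Every bounded analytic function on $\Omega$ is constant.
\item \textup{(\cite{Ber}; \cite{Alo}, Theorems 1 and 3.)} Let $F,F'\subset C$ be finite over $\Q_p$, and let $\Omega,\Omega'$ be the Drinfeld spaces of $(F,n)$ and $(F',n')$. If $\Omega\cong\Omega'$ over $C$, then $F=F'$ and $n=n'$. Moreover $\Aut_C(\Omega)=PGL_n(F)$.
\end{enumerate}
\end{prop}

For each subspace $E\subset V$ fix a generator of its top exterior power, and let $\nu(E)$ be the length of this generator for the norm induced by $\nu$. For a lattice $L$, let $\bar E$ be the image of $L\cap E$ in $L/\varpi L$. For a subspace $U\subset L/\varpi L$, let $L_U\supset L$ be $\varpi^{-1}$ times the preimage of $U$ in $L$. The neighbours of $v=[L]$ are the vertices $v_U=[L_U]$ with $U$ proper and nonzero. Since $(L_U\cap E)/(L\cap E)\cong U\cap\bar E$, we have
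\begin{equation}\label{vol}
\nu_{L_U}(E)=|\varpi|^{\dim(U\cap\bar E)}\,\nu_L(E).
\end{equation}
When a vertex $v=[L]$ is given, the letter $c$ will run over the $N$ lines of $L/\varpi L$, and $a_c\in L$ will be a lift of a generator of $c$.

\section{The Lubin--Tate space at infinite level}

\begin{definition}
Let $Y$ be a smooth rigid space over $C$ and $H$ a profinite group. A \emph{tower} over $Y$ with group $H$ is a perfectoid space $\tilde Y$ with a map to $Y$, such that the induced map of diamonds $\tilde Y^\diamond\to Y^\diamond$ is a pro-\'etale $H$-torsor.
\end{definition}

We refer to \cite{SW2} for diamonds. For a tower we have $\tilde Y^\diamond=\varprojlim Y_i^\diamond$, where the $Y_i\to Y$ are finite \'etale Galois coverings. The topological space of the adic space $\tilde Y$ is the limit of those of the $Y_i$, and the fibers of $\tilde Y\to Y$ are the $H$-orbits. By the Ax--Sen--Tate theorem \cite{Ax}, the completed residue field of a point of $\tilde Y$ is the completed perfect closure of the union of the residue fields of its images in the $Y_i$. In characteristic $p$, the diamond $Y^\diamond$ is the completed perfection $Y^\perf$, and this is a tower with trivial group.

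Let $H_0$ be the formal $\OO_F$-module of dimension one and height $n$ over $\overline{\FF}_q$, with a coordinate in which $[\varpi](T)=T^{q^n}$. The generic fiber over $C$ of its deformation space is an open unit polydisc $\DD$ with coordinates $u_1,\dots,u_{n-1}$. The Lubin--Tate space at infinite level classifies deformations together with a basis of the Tate module. It has a determinant map to the corresponding space of height one, and we define $\M$ to be a fiber of this map. Up to isomorphism, $\M$ depends only on $n$ and the subfield $F\subset C$. Its connectedness is known, and will also follow from proposition \ref{fiber}.

The group $G$ acts on $\M$. We let $SL_n(F)$ and $\Delta$ act through the elements $(g,1)$ and $(1,d)$. Since $\Nrd$ is surjective, there is an exact sequence
\begin{equation}\label{seq}
1\to\Delta\to G\to PGL_n(F)\to1.
\end{equation}
We will use the following known properties of $\M$.

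\begin{prop}\label{LT}
\begin{enumerate}
\item $\M$ is an increasing union of affinoid perfectoid open subsets.
\item The forgetful map $\rho:\M\to\DD$ is a $\Delta$-equivariant tower with group $K$.
\item The Hodge--Tate period map $\pi:\M\to\Omega$ is a $G$-equivariant tower with group $\Delta$.
\item For $e\in\OO_F^n$, let $x_{e,m}\in\OO(\M)$ be the coordinate of the $\varpi^m$-torsion point attached to $e$. There are functions $X_e\in\OO(\M)$, for $e\in F^n\setminus\{0\}$, with
$$0<|X_e|<1,\qquad X_{\varpi e}=X_e^{q^n},\qquad X_e\circ g=X_{g^{-1}e}\quad(g\in SL_n(F)),$$
and with $X_e=\lim_m x_{e,m}^{q^{n(m-1)}}$ for $e\in\OO_F^n$. The functions $|x_{e,m}|$ and $|X_e|$ are $\Delta$-invariant.
\end{enumerate}
\end{prop}

For (1), (2) and (4), see \cite{Wei}, \S2, or the summary in \cite{IT}, \S\S1.1--1.2. The function $X_e$ is the coordinate of the image of $e$ in the universal cover of $H_0$. Part (3) is the isomorphism of the two towers: see \cite{FGL}, which covers both characteristics, and \cite{SW1}, Theorem 7.2.3. In the language of \cite{FS}, it says that $\M$ classifies maps $\OO^n\to\OO(1/n)$ with a prescribed determinant on the Fargues--Fontaine curve, and that the modification of $\OO^n$ along a line is isomorphic to $\OO(1/n)$ exactly when the line lies in $\Omega$.

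On the universal deformation we have
$$[\varpi](T)\equiv u_kT^{q^k}\pmod{\varpi,u_1,\dots,u_{k-1},T^{q^k+1}},\qquad 1\leq k\leq n,$$
where $u_n=1$ (\cite{Wei}, \S2.1). Put $r=|\varpi|^{1/(q^n-1)}$. By the theory of Newton polygons, the nonzero $\varpi$-torsion points all have the same absolute value precisely over the closed polydisc
$$\DD_0=\{|u_k|\leq r^{q^n-q^k}\text{ for }1\leq k<n\},$$
and this absolute value is then $r$. In particular, $\DD_0$ is stable under $\Delta$.

\section{A maximum principle for towers}

A function on a tower can be approximated locally by functions of finite level. We now show that, after taking a power, there is a global approximation, which is weak but sufficient for our purposes.

\begin{lemma}\label{approx}
Let $\tilde Y$ be a tower over a smooth affinoid $Y$, and let $0\neq f\in\OO(\tilde Y)$.
\begin{enumerate}
\item $\|f\|\in|C^\times|$.
\item If $\|f\|\leq1$, then for all large $i$ and $m$ there is $g\in\OO(Y_i)$ with $\|f^{p^m}-g\|<1$.
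\item $|f|$ attains its maximum at a point over the Shilov boundary of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Perfectoid rings are uniform, so $\|f\|>0$. Choose $\epsilon\in|C^\times|$ with $\epsilon<\min(1,\|f\|)$. By the description of the residue fields, at each point of the adic space $\tilde Y$ there is a germ $f'$ of finite level with $|f-f'|\leq\epsilon$. In characteristic $p$ we allow $f'$ to be a $p$-power root of such a germ. The inequality is an open condition on the adic space, and $\tilde Y$ is quasi-compact. Hence there are an index $i$, a finite affinoid covering $(W_k)$ of $Y_i$, and functions $f_k$ on $W_k$ (or $p$-power roots of such), with $|f-f_k|\leq\epsilon$ over $W_k$. Then $\|f\|=\max_k\|f_k\|$, which proves (1).

Suppose that $\|f\|\leq1$. On $W_k\cap W_l$ we have $|f_k|\leq1$ and $|f_k-f_l|\leq\epsilon$, so $\|f_k^{p^m}-f_l^{p^m}\|\to0$ as $m\to\infty$. By Tate's acyclicity theorem and the open mapping theorem, the distance from a $0$-cochain of this covering to $\OO(Y_i)$ is at most a fixed constant times the norm of its coboundary. Applying this to $(f_k^{p^m})_k$ gives (2).

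For (3), scale $f$ to have norm $1$ and take $g$ as in (2). Let $T^d+g_1T^{d-1}+\dots+g_d$ be its characteristic polynomial over $\OO(Y)$. For $y\in Y$,
\begin{equation}\label{charpol}
\max_{x\mapsto y}|g(x)|=\max_k|g_k(y)|^{1/k}.
\end{equation}
Some $g_k$ has norm $1$, and attains it at a Shilov point $y$. Then $|g|=1$, and hence $|f|=1$, at some point over $y$.
\end{proof}

\begin{lemma}\label{affine}
Let $\pi:\tilde\Omega_\sigma\to\Omega_\sigma$ be a tower, and $u$ an invertible function on $\tilde\Omega_\sigma$. Suppose that $|u|$ is constant on $\pi^{-1}(j(v))$ for each vertex $v$ of $\sigma$. Then $\log|u|=\ell\circ\tau\pi$ for an affine function $\ell$ on $\sigma$.
\end{lemma}

\begin{proof}
Let $\ell$ be the affine function with the required values at the vertices. Take coordinates $t_i$ as in proposition \ref{omega}(3) for a chamber containing $\sigma$. Given $\epsilon>0$, there are $k\geq1$, $\lambda\in C^\times$ and $s\in\Z^{n-1}$ such that $k^{-1}\log|\lambda t^s|$ is within $\epsilon$ of $\ell$ on $\sigma$. Apply lemma \ref{approx}(3) to $u^k/(\lambda t^s)$ and to its inverse. We find that $\log|u|$ is everywhere within $2\epsilon$ of $\ell\circ\tau\pi$.
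\end{proof}

\section{Maps with the same projection to the building}

In this section $\pi:\tilde\Omega\to\Omega$ is an arbitrary tower. For $f\in\OO(\tilde\Omega)$ and a vertex $v$, put
$$M_f(v)=\log\max\{|f(x)|:\pi(x)=j(v)\}\in[-\infty,\infty).$$
For invertible functions on $\Omega$ itself, the following inequality is an equality, which belongs to the theory of van der Put and Gekeler (see \cite{Gek}).

\begin{lemma}\label{submean}
For every vertex $v$, we have $\sum_cM_f(v_c)\geq N\,M_f(v)$.
\end{lemma}

\begin{proof}
Suppose not. Then $M_f(v)$ is finite, and there are rational numbers $k_c$ with sum zero such that
$$M_f(v_c)+k_c\log|\varpi|<M_f(v)\quad\text{for all }c.$$
Let $k\geq 1$ be a common denominator. By (\ref{vol}), the function $\prod_ca_c^{kk_c}$ has absolute value $1$ at $j(v)$ and $|\varpi|^{kk_c}$ at $j(v_c)$. Replacing $f$ by a scalar multiple of $f^k\prod_ca_c^{kk_c}$, we may assume that $M_f(v)=0$ and $M_f(v_c)<0$ for all $c$.

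Let $\sigma_c$ be the edge from $v$ to $v_c$. By lemma \ref{approx}(3), $|f|\leq1$ over $\Omega_{\sigma_c}$. Apply lemma \ref{approx}(2) over these $N$ affinoids, with the same $i$ and $m$. The resulting approximations differ by less than $1$ over $\Omega_v$. So their characteristic polynomials have the same reduction at $j(v)$. By (\ref{charpol}), one of the non-leading coefficients gives functions $h_c\in\OO(\Omega_{\sigma_c})$ with
$$|h_c(j(v))|=1,\qquad|h_c(j(v_c))|<1,$$
whose reduction $\bar h$ at $j(v)$ is independent of $c$. By density we may take $h_c\in R$. The nonzero rational function $\bar h$ on projective space has no poles outside the $N$ hyperplanes $\bar a_c=0$.

Write $v=[L]$ and $h_c=Q/(b_1\cdots b_d)$, where $b_l\in L\setminus\varpi L$ and $Q$ is a form of degree $d$ and Gauss norm $1$ with respect to $L$. Expand $Q$ in a basis of $L$ containing $a_c$. Some monomial with a unit coefficient has degree $\ord_c\bar Q$ in $a_c$, where $\ord_c$ is the order along $\bar a_c=0$. Therefore the Gauss norm of $Q$ with respect to $L_c$ is at least $|\varpi|^{\ord_c\bar Q}$. For the linear forms $b_l$ the same bound is an equality, by (\ref{vol}). Hence
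$$1>|h_c(j(v_c))|\geq|\varpi|^{\ord_c\bar h}.$$
So $\bar h$ vanishes along each of the $N$ hyperplanes. It has zeros and no poles, a contradiction.
\end{proof}

Put $\kappa=N^{-1}(q-1)\log|\varpi|^{-1}>0$.

\begin{prop}\label{unique}
Let $f:\tilde\Omega\to\Omega$ be a morphism over $C$.
\begin{enumerate}
\item Let $a,b\in V$ be linearly independent. Put $z=b/a$, $h=z\circ f-z\circ\pi$, and
$$I(v)=\log\min_{\lambda\in F}|z(j(v))-\lambda|.$$
Suppose that $\tau f=\tau\pi$ over $j(v')$ for every vertex $v'$ at combinatorial distance at most $m$ from $v$. Then $M_h(v)\leq I(v)-m\kappa$.
\item If $\tau f=\tau\pi$ everywhere, then $f=\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\lambda\in F$, the function $|z-\lambda|$ on $\Omega$ factors through $\tau$. So if $\tau f(x)=\tau\pi(x)$, then $|z(f(x))-\lambda|=|z(\pi(x))-\lambda|$, and $|h(x)|$ is at most this number. Thus $M_h-I\leq0$ at all vertices within distance $m$ of $v$.

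Let $E=Fa+Fb$. Up to an additive constant, $I$ is the function $\log\nu(E)-2\log\nu(Fa)$. For any lattice, $\bar E$ contains $q+1$ lines and $\overline{Fa}$ contains one. By (\ref{vol}), at every vertex $v'$,
$$\sum_c\bigl(I(v'_c)-I(v')\bigr)=(q+1-2)\log|\varpi|=-N\kappa.$$
Together with lemma \ref{submean}, this shows that if $M_h(v')$ is finite, then $M_h-I$ increases by at least $\kappa$ on passing to some neighbour of $v'$. Taking $m$ such steps from $v$ proves (1).

Under the hypothesis of (2) we get $M_h(v)=-\infty$ for all $v$, and so $h=0$ by lemma \ref{approx}(3). This applies to each of the affine coordinates of $\Omega$.
\end{proof}

\section{The fiber over a vertex}

We return to $\pi:\M\to\Omega$. The aim of this section is the following statement.

\begin{prop}\label{fiber}
For every vertex $v$ of $\B$, the fiber $\pi^{-1}(j(v))$ is a single point.
\end{prop}

The first Drinfeld covering is known explicitly over a vertex, by work of Teitelbaum and Wang (see \cite{Jun}). For $n=2$ and odd $q$, the stable reduction of the whole tower is described in \cite{Wei}. Our proof needs no equations. We begin with a lemma on the two Galois groups, in which the commutator calculation goes back to Riehm \cite{Rie}.

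\begin{lemma}\label{groups}
The profinite groups $K$ and $\Delta$ have no nontrivial common quotient.
\end{lemma}

\begin{proof}
Since $\Delta$ is prosolvable, it is enough to exclude a common quotient of prime order. The group $K$ is generated by elementary matrices, which lie in pro-$p$ subgroups, so the order would be $p$. Let $\Delta_0$ be the closed subgroup generated by the elements of $\Delta$ of finite order prime to $p$. It is normal in $D^\times$, and it suffices to prove that $\Delta_0=\Delta$.

Let $\Pi$ be a uniformizer of $D$ with $\Pi^n=\varpi$. Conjugation by $\Pi$ induces a generator $\vartheta$ of $\Gal(\FF_{q^n}/\FF_q)$ on the residue field. Put $U_i=1+\Pi^i\OO_D$, and identify $U_i/U_{i+1}$ with $\FF_{q^n}$ by $1+x\Pi^i\mapsto\bar x$. The group $\Delta_0$ contains a Teichm\"uller root of unity $\zeta$ of order $N$, and $\Delta=\langle\zeta\rangle(\Delta\cap U_1)$. So we must show that $\Delta_0\cap U_i$ and $\Delta\cap U_i$ have the same image in $U_i/U_{i+1}$, for each $i\geq1$.

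If $n\nmid i$, the commutator with $\zeta$ multiplies classes in $U_i/U_{i+1}$ by $\bar\zeta/\vartheta^i(\bar\zeta)-1$. This is nonzero, since $N>q^{n-1}$ and so $\bar\zeta$ generates the field $\FF_{q^n}$. Hence $\Delta_0\cap U_i$ maps onto $\FF_{q^n}$. If $n\mid i$, the commutator of elements of $\Delta_0\cap U_1$ and $\Delta_0\cap U_{i-1}$ with classes $1$ and $y$ has class $\vartheta(y)-y$. We obtain in this way all classes of trace zero. Conversely, every element of $\Delta\cap U_i$ has a class of trace zero, because $\Nrd(1+x\Pi^i)\equiv1+\varpi^{i/n}\mathrm{Tr}(\bar x)$ modulo $\varpi^{i/n+1}$.
\end{proof}

The next lemma relates Newton polygons to the building. In characteristic zero this relation is studied in detail by Fargues \cite{Far}. We give a direct proof of what we need.

\begin{lemma}\label{newton}
$\rho^{-1}(\DD_0)\subset\pi^{-1}(\Omega_o)$.
\end{lemma}

\begin{proof}
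The function $|X_e|$ is constant on the fibers of $\pi$. By lemma \ref{affine}, $\log|X_e|=\ell_e\circ\tau\pi$, where $\ell_e$ is affine on each simplex of $\B$.

Let $v=[L]$ be a vertex, and $\Lambda\subset F^n$ the lattice dual to $L$. The group $SL(\Lambda)$ fixes $v$ and is transitive on $\Lambda\setminus\varpi\Lambda$. So $\ell_e(v)$ is the same for all $e$ in this set. As $\ell_{\varpi e}=q^n\ell_e$ and $\ell_e<0$, it follows that $\ell_e(v)$ is a strictly increasing function of the length $\nu_\Lambda(e)$.

Now let $\nu\neq o$ be a point of $\B$, and $\sigma$ the smallest closed simplex containing it. Choose an apartment containing $o$ and $\sigma$. It is given by a basis $e_1,\dots,e_n$ of $\OO_F^n$, and its vertices correspond to the lattices $\Lambda=\bigoplus_i\varpi^{k_i}\OO_Fe_i$. Some root $k_i-k_l$ is positive at $\nu$. A root does not change sign on a simplex, so this root is nonnegative at all vertices of $\sigma$, and positive at one of them. By the previous paragraph the same holds for $\ell_{e_i}-\ell_{e_l}$. Hence $\ell_{e_i}(\nu)>\ell_{e_l}(\nu)$.

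It remains to note that $|X_e|=r$ on $\rho^{-1}(\DD_0)$ for every $e\in\OO_F^n\setminus\varpi\OO_F^n$. Indeed, there $|x_{e,1}|=r$. By Weierstrass preparation, $|[\varpi](T)|$ equals $|T|^{q^n}$ for $r<|T|<1$, and is at most $r^{q^n}$ for $|T|\leq r$. Induction gives $|x_{e,m}|^{q^{n(m-1)}}=r$ for all $m$.
\end{proof}

\begin{proof}[Proof of proposition \ref{fiber}]
Since $G$ is transitive on the vertices, we may take $v=o$. Let $Z=\pi^{-1}(j(o))$. It is a $\Delta$-orbit, and it is stable under $K$. Let $\eta$ be the unique Shilov point of the polydisc $\DD_0$, and $S=\rho^{-1}(\eta)$. This is a $K$-orbit, and it is stable under $\Delta$. We claim that $S=Z$.

If $x\in Z$ and $g\in K$, then $gx\in\Delta x$, and so $|x_{g^{-1}e,1}(x)|=|x_{e,1}(x)|$. Hence all nonzero $\varpi$-torsion points have the same absolute value at $x$. That is, $Z\subset\rho^{-1}(\DD_0)$.

By lemma \ref{newton}, $\pi(S)$ is the $K$-orbit of a point $y\in\Omega_o$. Suppose that $y\neq j(o)$. Then the reduction of $y$ and its finitely many translates under $SL_n(\FF_q)$ lie in a hypersurface. Lifting an equation, we get $f\in R$ with $|f(j(o))|=1$ and $|f|<1$ on $\pi(S)$. Thus $|f\circ\pi|$ does not attain its maximum over $\rho^{-1}(\DD_0)$ at any point of $S$. This contradicts lemma \ref{approx}(3) for the tower $\rho^{-1}(\DD_0)\to\DD_0$. So $y=j(o)$ and $S\subset Z$. Since $S$ is stable under $\Delta$, the claim follows.

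The commuting groups $K$ and $\Delta$ are therefore both transitive on $Z$. For $x\in Z$, the stabilizer of $x$ in $K\times\Delta$ is a closed subgroup which surjects onto both factors. By Goursat's lemma, the stabilizers $K_x$ and $\Delta_x$ are normal, and $K/K_x\cong\Delta/\Delta_x$. By lemma \ref{groups}, $\Delta_x=\Delta$.
\end{proof}

\begin{corollary}\label{units}
\begin{enumerate}
\item If $u$ is an invertible function on $\pi^{-1}(\Omega_\sigma)$, then $|u|$ is $\Delta$-invariant.
\item $\M$ is connected, and every automorphism $\psi$ of $\M$ with $\pi\psi=\pi$ belongs to $\Delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first part follows from proposition \ref{fiber} and lemma \ref{affine}. The map $\pi$ is open and closed, being the quotient by a compact group. So a nonempty open and closed subset of $\M$ maps onto $\Omega$, and contains the unique point over $j(o)$. Hence $\M$ is connected. Since $\pi$ is a torsor, $\psi$ is given by a continuous map from $\M$ to the profinite group $\Delta$, which must be constant.
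\end{proof}

\section{The induced isomorphism of Drinfeld spaces}

Let $\M'=\M_{F',n',C'}$, and use primes for the objects attached to it. Suppose that $C^\flat$ and $C'^\flat$ are identified, and normalize the absolute values accordingly. We identify the points of a perfectoid space with those of its tilt. By the tilting equivalence, $\Aut_C(\M)=\Aut_{C^\flat}(\M^\flat)$.

\begin{prop}\label{descent}
Let $\phi:\M^\flat\to\M'^\flat$ be an isomorphism over $C^\flat$. Then $\phi\Delta\phi^{-1}=\Delta'$, and $\phi$ induces an isomorphism $\Omega^\diamond\to\Omega'^\diamond$ over $C^\flat$.
\end{prop}

\begin{proof}
Let $\gamma\in\Delta$ and $x\in\M$, and choose $\sigma$ with $\pi(x)\in\Omega_\sigma$. The set $\phi(\pi^{-1}(\Omega_\sigma))$ is quasi-compact, so it lies in an affinoid perfectoid open subset $A\subset\M'$. Take nonzero $a',b'\in V'$. The function $u'=(b'/a')\circ\pi'$ is invertible on $A$.

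By Scholze's approximation lemma (\cite{Sch}, Corollary 6.7), for each $\epsilon>0$ there is $g\in\OO(A^\flat)$ with $\max(|g|,\epsilon)=\max(|u'|,\epsilon)$ at all points. For small $\epsilon$ this means that $|g|=|u'|$. Then $(g\circ\phi)^\sharp$ is an invertible function on $\pi^{-1}(\Omega_\sigma)$ with absolute value $|u'|\circ\phi$. By corollary \ref{units}(1),
$$|u'(\phi\gamma x)|=|u'(\phi x)|.$$
As $a',b'$ are arbitrary, $\tau'\pi'\phi\gamma=\tau'\pi'\phi$.

So the automorphism $\psi=\phi\gamma\phi^{-1}$ of $\M'$ over $C'$ satisfies $\tau'\pi'\psi=\tau'\pi'$. Proposition \ref{unique}(2) gives $\pi'\psi=\pi'$, and corollary \ref{units}(2) gives $\psi\in\Delta'$. The opposite inclusion follows by symmetry. Finally, $\Omega^\diamond$ and $\Omega'^\diamond$ are the quotients of $\M^\flat$ and $\M'^\flat$ by $\Delta$ and $\Delta'$.
\end{proof}

\section{The perfection of the Drinfeld space}\label{sec:perf}

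In this section $C=C'$ has characteristic $p$. A function on $\Omega^\perf$ may involve $p$-power roots of unbounded order, so a further argument is needed to return to $\Omega$.

\begin{prop}\label{perf}
Let $\phi:\Omega^\perf\to\Omega'^{\,\perf}$ be an isomorphism over $C$. Then $n=n'$, and $F'=\{x^\mu:x\in F\}$ for some $\mu\in p^{\Z}$. If $F=F'$, then $\phi$ is induced by an element of $PGL_n(F)$.
\end{prop}

For linearly independent $a',b'\in V'$, we write $w=(b'/a')\circ\phi$. We first determine $|w|$. As Alon observed in \cite{Alo}, one has to exclude isomorphisms of buildings which exchange lines and hyperplanes.

\begin{lemma}\label{abs}
We have $n=n'$, and $\tau'\phi=\alpha\tau$ for a simplicial isomorphism $\alpha:\B\to\B'$. The number $\mu=\log|\varpi'|/\log|\varpi|$ lies in $p^\Z$. For each $w$ as above, there are nonzero $a,b\in V$ such that $|w|\,|a/b|^\mu$ is constant.
\end{lemma}

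\begin{proof}
By lemma \ref{affine}, each $\log|w|$ factors through $\tau$ and is affine on simplices. Hence $\tau'\phi=\alpha\tau$, where $\alpha=\tau'\phi j$ is continuous. Arguing in the same way with $\phi^{-1}$, we see that $\alpha$ is a homeomorphism. Every face of codimension one lies in at least three chambers. So the points where a building is a topological manifold are the interior points of chambers, and $\alpha$ maps chambers onto chambers. It is affine on them, by proposition \ref{omega}(3). Thus $\alpha$ is simplicial and $n=n'$.

We use some standard geometry of Euclidean buildings (\cite{AB}, Chapter 11). With chambers of the same size in $\B$ and $\B'$, the map $\alpha$ is an isometry. It induces an isomorphism between the buildings at infinity, which are the flag complexes of $V$ and $V'$. The lines $F'a'$ therefore correspond bijectively to subspaces $E_{a'}\subset V$, which are either all the lines or all the hyperplanes. The Busemann function of the vertex at infinity $E$ is, up to an additive constant, a positive multiple of
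$$\Bigl(\log\nu(E)-\frac{\dim E}{n}\log\nu(V)\Bigr)\Big/\log|\varpi|^{-1},$$
as one sees in an apartment whose basis contains a basis of $E$. The multiple depends only on $n$ and $(\dim E)(n-\dim E)$. Since isometries preserve Busemann functions,
\begin{equation}\label{buse}
\log|w|=\mu\bigl(\log\nu(E_{b'})-\log\nu(E_{a'})\bigr)+\text{constant}
\end{equation}
as functions of $\nu\in\B$.

Choose a vertex $v=[L]$ with $\bar E_{a'}\neq\bar E_{b'}$. Over $\Omega_v$ the function $|w|$ is constant. The invertible functions on the reduction of $\Omega_v$ are scalar multiples of monomials in the $\bar a_c$. By lemma \ref{approx}, there are therefore $m\geq0$, $\lambda\in C^\times$ and integers $k_c$ with sum zero, such that
$$u=\lambda w^{p^m}\prod_ca_c^{-k_c}$$
satisfies $|u-1|<1$ at $j(v)$. The function $\log|u|$ on $\B$ vanishes near $v$ and is affine on simplices, so it vanishes at all neighbours $v_U$. Put $d(U)=\dim(U\cap\bar E_{b'})-\dim(U\cap\bar E_{a'})$. By (\ref{vol}) and (\ref{buse}),
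$$p^m\mu\,d(U)=\sum_{c\subset U}k_c.$$
Taking for $U$ a line with $d(U)=1$, we get $\mu\in\Z[1/p]$. By symmetry $\mu^{-1}\in\Z[1/p]$, so $\mu\in p^\Z$. The same formula shows that $d(U)=\sum_{c\subset U}d(c)$. If the $E_{a'}$ are hyperplanes, then for $U=\bar E_{b'}$ this reads $1=q^{n-2}$, and so $n=2$. In all cases $E_{a'}=Fa$ and $E_{b'}=Fb$ are lines, and (\ref{buse}) gives the last assertion.
\end{proof}

Next we bound the denominators in $w$. That a H\"older estimate under a group action can be used for this purpose is an idea of Berger and Rozensztajn \cite{BR}. Here the estimate comes from proposition \ref{unique}(1).

\begin{lemma}\label{decomplete}
There is $k\geq0$ such that $w^{p^k}\in\OO(\Omega)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a chamber, with coordinates $t_1,\dots,t_{n-1}$ as in proposition \ref{omega}(3). Fix $i$, and for $m\geq1$ let $\gamma_m\in PGL_n(F)$ multiply $t_i$ by $1+\varpi^m$ and fix the other coordinates. If $[L]$ is a vertex of $\sigma$, then $\gamma_m$ preserves all lattices between $L$ and $\varpi^{-m}L$. So it fixes every vertex within distance $m$ of $[L]$. Hence $\phi\gamma_m\phi^{-1}$ satisfies the hypothesis of proposition \ref{unique}(1) at each vertex of $\alpha(\sigma)$, for the tower $\Omega'^{\,\perf}$. Using lemma \ref{approx}(3) over $\alpha(\sigma)$ and pulling back by $\phi$, we obtain
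\begin{equation}\label{holder}
|w\circ\gamma_m-w|\leq A_\sigma\exp(-m\kappa')\quad\text{on }\Omega_\sigma^\perf,
\end{equation}
with $A_\sigma$ independent of $m$.

Let $\nu$ be an interior point of $\sigma$ whose radii $r_l$ lie in $|C^\times|$. Such points are dense in $\sigma$. Over $\nu$ we have an orthogonal expansion $w=\sum\lambda_st^s$, with $s\in\Z[1/p]^{n-1}$. If $s_i\neq0$ has $p$-adic valuation $e$, then
$$|(1+\varpi^m)^{s_i}-1|=|\varpi|^{mp^e}.$$
If moreover $\lambda_s\neq0$, then letting $m\to\infty$ in (\ref{holder}) gives $p^e\log|\varpi|^{-1}\geq\kappa'$. So there is $k$, independent of $\sigma$ and $\nu$, such that the expansion of $W=w^{p^k}$ has integer exponents.

Let $J=(\Z[1/p]\cap[0,1))^{n-1}$. Since $R$ is a localization of $C[t_1,\dots,t_{n-1}]$, its perfection is $\bigoplus_{s\in J}t^sR$. This sum is orthogonal at every point of $j(\sigma)$, as these points are Gauss norms in the $t_l$. Completing, we can write $W=\sum_{s\in J}t^sW_s$ with $W_s\in\OO(\Omega_\sigma)$. For $s\neq0$, we have shown that $W_s$ vanishes at $j(\nu)$ for a dense set of $\nu\in\sigma$. By continuity it vanishes on the Shilov boundary, so $W_s=0$. Thus $W\in\OO(\Omega_\sigma)$ for every $\sigma$, and these functions glue.
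\end{proof}

\begin{proof}[Proof of proposition \ref{perf}]
Raising the coordinates to the power $1/\mu$ is an isomorphism over $C$ from $\Omega'^{\,\perf}$ to the corresponding space for the field $\{x^{1/\mu}:x\in F'\}$. So we may assume that $\mu=1$, which is automatic if $F=F'$.

By lemmas \ref{abs} and \ref{decomplete}, $(wa/b)^{p^k}$ is a bounded analytic function on $\Omega$. By proposition \ref{BA}(1), $w$ is a constant multiple of $b/a$. Apply this to affine coordinates on $\Omega'$ with a common denominator $a'$. The line $Fa$ depends only on $a'$, so $\phi$ is given by linear forms. Since it is injective, it is the restriction of some $g\in PGL_n(C)$ with $g(\Omega)=\Omega'$.

The hyperplanes disjoint from $\Omega$ are exactly the $F$-rational ones. So $g$ maps the $F$-rational hyperplanes onto the $F'$-rational hyperplanes. After composing with an element of $PGL_n(F)$, it fixes the $n$ coordinate hyperplanes and the hyperplane where the coordinates sum to zero. Then it is the identity, and $F=F'$.
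\end{proof}

\section{Proof of the main theorem}

We now prove theorem \ref{main}. The group $PGL_n(F)$ acts faithfully on $\Omega$, and $\Delta$ acts faithfully on the torsor $\M$. By (\ref{seq}), $G$ acts faithfully on $\M$.

Let $\phi\in\Aut_C(\M)$. By proposition \ref{descent}, it induces an automorphism $\bar\phi$ of $\Omega^\diamond$ over $C$. If $C$ has characteristic $p$, then $\bar\phi\in PGL_n(F)$ by proposition \ref{perf}. If $C$ has characteristic zero, then the functor from smooth rigid spaces over $C$ to diamonds over $C$ is fully faithful (\cite{SW2}, Proposition 10.2.3). So $\bar\phi$ is an analytic automorphism of $\Omega$, and $\bar\phi\in PGL_n(F)$ by proposition \ref{BA}(2).

In either case, choose $g\in G$ which maps to $\bar\phi$. Then $\pi\circ g^{-1}\phi=\pi$, and $g^{-1}\phi\in\Delta$ by corollary \ref{units}(2). Hence $\phi\in G$. \qed

\section{Tilts and Galois automorphisms}

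\begin{proof}[Proof of theorem \ref{tilt}]
Identify $C'^\flat$ with $C^\flat$. By proposition \ref{descent}, $\phi$ induces an isomorphism $\bar\phi:\Omega^\diamond\to\Omega'^\diamond$ over $C^\flat$. If both $C$ and $C'$ have characteristic $p$, the theorem follows from proposition \ref{perf}. By symmetry, we may therefore assume that $C$ has characteristic zero.

By proposition \ref{omega}(3), $\Omega$ contains an affinoid $Y$ whose algebra, after rescaling the coordinates, is $C\langle t_1^{\pm1},\dots,t_{n-1}^{\pm1}\rangle$. Let $\tilde Y$ be the tower obtained by adjoining all $p$-power roots of the $t_i$, and let $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in C^\flat$. The tilt of $\tilde Y$ has algebra $C^\flat\langle t^{\pm1/p^\infty}\rangle$, and the $i$-th generator of the Galois group multiplies $t^s$ by $\varepsilon^{s_i}$.

The composite $\tilde Y^\flat\to\Omega^\diamond\to\Omega'^\diamond$ is a morphism to $\Omega'$ from the untilt of $\tilde Y^\flat$ over $C'$. Its coordinates are Galois invariant elements of $C'\langle t^{\pm1/p^\infty}\rangle$. Here the $i$-th generator multiplies $t^s$ by $(\varepsilon^{s_i})^{\sharp'}$, where $\sharp':C^\flat\to C'$ is the untilting map. Since $\bar\phi$ is injective on points, some coordinate is nonconstant. Hence $(\varepsilon^s)^{\sharp'}=1$ for some nonzero $s\in\Z[1/p]$.

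The principal units of $C'$ have no torsion prime to $p$, so we may take $s=p^k$ with $k\in\Z$. As $\varepsilon\neq1$, there is a least such $k$. After composing $\phi$ with a power of Frobenius, we may assume that it is $0$. Then $(\varepsilon^{1/p})^{\sharp'}$ is a primitive $p$-th root of unity, so $C'$ has characteristic zero. Moreover, Fontaine's surjection $\theta':W(\OO_{C^\flat})\to\OO_{C'}$ kills
$$1+[\varepsilon^{1/p}]+\dots+[\varepsilon^{1/p}]^{p-1},$$
which generates the kernel of $\theta:W(\OO_{C^\flat})\to\OO_C$. We get a surjection $\OO_C\to\OO_{C'}$. Its kernel is a prime ideal not containing $p$, hence zero. So the identification of $C'^\flat$ with $C^\flat$ is the tilt of an isomorphism $C'\to C$.

Identifying $C'$ with $C$, we see that $\phi$ is the tilt of an isomorphism $\M\to\M'$ over $C$. By full faithfulness, $\bar\phi$ comes from an analytic isomorphism $\Omega\to\Omega'$. Proposition \ref{BA}(2) gives $F=F'$ and $n=n'$.
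\end{proof}

Over $\mathbb C_p$ the base field can be forgotten altogether. The Galois group then appears among the automorphisms, and accounts for all the new ones.

\begin{theorem}
Let $F\subset\overline{\Q}_p$ be a finite extension of $\Q_p$, and $C=\mathbb C_p$. The group $\Aut(\M)$ of all automorphisms of the adic space $\M$ fits into an exact sequence
$$1\to G\to\Aut(\M)\to\{\iota\in\Gal(\overline{\Q}_p/\Q_p):\iota(F)=F\}\to1.$$
\end{theorem}

\begin{proof}
An automorphism $\phi$ acts continuously on $\OO(\M)$, so it fixes $\Q_p$. Since $\M$ is connected and reduced, the elements of $\OO(\M)$ which are algebraic over $\Q_p$ are the constants in $\overline{\Q}_p$. Hence $\phi$ preserves $\overline{\Q}_p$ and its closure $C$, and acts on them by some $\iota\in\Gal(\overline{\Q}_p/\Q_p)$. Apply theorem \ref{tilt} to the tilt of $\phi$. Continuous automorphisms of $\mathbb C_p$ are isometries, so the power of Frobenius is trivial, and $\iota(F)=F$.

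The kernel of $\phi\mapsto\iota^{-1}$ is $G$, by theorem \ref{main}. Conversely, suppose that $\iota(F)=F$. The base change of $\M$ along $\iota$ is isomorphic to $\M$ over $C$, because $\M$ depends only on $n$ and the subfield $F\subset C$. So $\iota$ lifts to an automorphism of $\M$.
\end{proof}

\end{document}
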